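\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\mf}{\mathfrak}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title[Equal-rank subalgebra equivalence over $\Q$]{Type A factors of monodromy groups and equal-rank subalgebra equivalence over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\rho_\ell\}$ be a strictly compatible system of semisimple $\ell$-adic representations of a number field, and let $\mf s_\ell$ be the semisimple part of its monodromy Lie algebra at $\ell$. Hui proved that the algebras $\mf s_\ell\otimes\C$ are equal-rank subalgebra equivalent. In particular, they have the same number of $A_m$ factors for $m\in\{6,9,10,\dots\}$. We improve this in two ways. First, we treat the missing ranks: if $\mf s_\ell$ is of type A on a set of primes of density one, then $\mf s_\ell\otimes\C$ is the same for all large $\ell$. Second, for systems of geometric origin we descend the equivalence from $\C$ to $\Q$ at every prime. The factors counted by Hui lie in a normal subgroup that has a common $\Q$-form for all $\ell$, and the double of its tautological representation is defined over $\Q$. The doubling is necessary. The conjecture that the connected monodromy representations of a compatible system have a common $\Q$-form is false over every number field.
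\end{abstract}

\maketitle

\sect{\S1. Introduction}

Let $K$ be a number field with absolute Galois group $\Gal_K$. In this paper a \emph{system} is a family of continuous semisimple representations
\[
\rho_\ell:\Gal_K\longrightarrow \GL(V_\ell)\cong\GL_n(\Q_\ell),
\]
one for each prime $\ell$, that is strictly compatible \cite{Se68}. Thus for almost every place $v$ there is a rational polynomial such that, for every $\ell$ other than the residue characteristic $p_v$, the representation $\rho_\ell$ is unramified at $v$ and has this Frobenius polynomial. We call a system \emph{geometric} if, over a finite extension of $K$, there are a smooth projective variety $Y$ and integers $i,j$ such that every $V_\ell$ embeds in the semisimplification of $H^i(Y_{\overline K},\Q_\ell(j))$.

Write $G_\ell^\circ$ for the identity component of the Zariski closure of $\rho_\ell(\Gal_K)$, and $\mf s_\ell$ for the Lie algebra of its derived group. Let $a_m(\ell)$ be the number of factors $A_m=\mf{sl}_{m+1}$ of $\mf s_\ell\otimes\C$. Rank always means absolute rank, and \emph{type A} means that every absolutely simple factor is some $A_m$. The guiding problem is the following.

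\hd{Conjecture 1.1.} (\cite[Conj.~1.2]{Hu13}) Some connected reductive subgroup $G\subset\GL_{n,\Q}$ becomes conjugate to $G_\ell^\circ$ over $\Q_\ell$ for every $\ell$.
\medskip

The stronger version for the full monodromy groups is \cite[Conj.~1.1]{Hu13}, and it is posed again as Question Q3(ii) in \cite{HY}. For a field $k$, we write $\mf g\approx_k\mf h$ if two semisimple $k$-Lie algebras become equal in the Grothendieck group once every algebra is identified with its semisimple $k$-subalgebras of the same rank (Definition 2.8). Building on work of Serre \cite{Se81}, Hui proved the following.

\hd{Theorem 1.2.} (\cite[Thms.~3.19, 3.21]{Hu13})
\begin{enumerate}
\item[(i)] Let $T_\ell$ be a maximal torus of $G_\ell^\circ$ and $T_\ell^{\rm ss}\subset T_\ell$ a maximal torus of the derived group. The $\GL_n(\C)$-conjugacy class of the pair $T_\ell^{\rm ss}\subset T_\ell$ does not depend on $\ell$.
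\item[(ii)] One has $\mf s_\ell\otimes\C\approx_\C\mf s_{\ell'}\otimes\C$ for all $\ell,\ell'$. The numbers $a_m(\ell)$ for $m\in\{6,9,10,\dots\}$, and the parity of $a_4(\ell)$, do not depend on $\ell$.
\end{enumerate}

Formal characters alone cannot detect the other ranks, since for instance $A_8$ and $2A_4$ both lie in $E_8$. Larsen and Pink \cite{LP92} obtained finer results on sets of primes of density one. Hui and Yu \cite{HY} classified the groups that share a formal character with an irreducible group of type A.

Towards Conjecture 1.1, Hui \cite{Hu18} considered $V_\ell=H^i(Y_{\overline K},\Q_\ell)^{\rm ss}$ under \emph{Hypothesis A}: for one prime, all simple factors are $A_m$ with $m\notin\{1,2,3,5,7,8\}$, and at most one is $A_4$. He constructed a common $\Q$-form of the groups $G_\ell^\circ$ for large $\ell$. In \cite[Thm.~1.6]{Hu24} he reached all $\ell$, assuming a positive density of ordinary places, $\ell$-independence over $\C$, and an invariance property of the roots.

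We prove the following.

\begin{enumerate}
\item (Theorem 3.3) For every system there is a set $\mathscr L$ of primes of positive density such that $a_m(\ell)\le a_m(\ell')$ for all $m\ge4$, all $\ell\in\mathscr L$ and all large $\ell'$. If $\mf s_\ell$ is of type A on a set of density one, then $\mf s_\ell\otimes\C$ is the same for all large $\ell$, with no restriction on the ranks of its factors.
\smallskip
\item (Theorem 3.6) For a geometric system, $G_\ell^\circ$ has a canonical normal subgroup $R_\ell$ containing the connected center and all factors $A_m$ with $m\in\{6,9,10,\dots\}$. The pairs $(R_\ell,V_\ell\oplus V_\ell)$ have a common $\Q$-form for \emph{all} $\ell$.
\smallskip
\item (Corollary 3.7) For a geometric system, Conjecture 1.1 holds if the groups $G_\ell^\circ$ are of type A and absolutely irreducible. Under Hypothesis A it holds for $\{\rho_\ell\oplus\rho_\ell\}$. No ordinariness is assumed.
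\smallskip
\item (Theorem 3.8) For a geometric system there is a virtual semisimple Lie algebra $\xi$ over $\Q$ with $\mf s_\ell\approx_{\Q_\ell}\xi\otimes\Q_\ell$ for \emph{all} $\ell$. For an arbitrary system the same holds for the quasi-split inner forms of the $\mf s_\ell$, with an actual Lie algebra $\xi$.
\smallskip
\item (Theorem 4.1) Conjecture 1.1 fails for a geometric system over every number field, and the doubling in (2) cannot be omitted.
\end{enumerate}

\hd{Remark 1.3.} Extending scalars to $\C$ in (4) gives back Theorem 1.2(ii). The relation $\approx_{\Q_\ell}$ is much finer than $\approx_\C$: by Lemma 2.3 it remembers the $\Q_\ell$-isomorphism class of every simple ideal of type $A_6,A_9,A_{10},\dots$. On the other hand, we use strict compatibility, whereas Theorem 1.2 needs only pairwise compatibility.

\hd{Remark 1.4.} We do not prove that $\mf s_\ell\otimes\C$ is independent of $\ell$ in general, and (1) leaves out finitely many primes. The examples in (5) are independent of $\ell$ over $\C$. They are proper summands of cohomology groups and do not conflict with the Mumford--Tate conjecture.
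\medskip

Here is an outline of the proofs. We place the root systems of all the $G_\ell^\circ$ in one root system $\Psi$. This is a variant of a construction of Yu \cite[\S3]{Yu}; see also \cite{LP90} and \cite[\S2]{HY}. For (1) we compare Galois groups of Frobenius tori with Weyl groups, as Larsen and Pink do in \cite{LP92}. To capture an individual prime $\ell'$, we choose a Frobenius torus on which inertia at $\ell'$ acts through an elliptic element. In type A the only elliptic elements are the Coxeter elements, and they determine the type.

For (2) and (4), a Frobenius torus gives a global outer action on $\Psi$, as in \cite{Hu18}. The rank results of \cite{Hu15,HL} control the inner forms at large primes. The components of $\Psi$ not of type A are handled by a computation of $\approx_k$ over $p$-adic fields. The remaining local invariants are balanced at the real place, where the semisimple part of a Frobenius torus is compact; this compactness is also used in \cite{Hu24}. The real form so obtained may make the representation quaternionic. That explains the doubling and leads to (5).

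Section 2 contains the group theory. Statements (1)--(4) are proved in Section 3, and (5) in Section 4.

\sect{\S2. Root systems and equal-rank subalgebras over local fields}

The only property of the groups $G_\ell^\circ$ used in this section is Theorem 1.2(i).

\hd{(2.1)} The formal character $\chi$ of a faithful representation of a torus defines an inner product on the character lattice, dual to $\sum_{\lambda\in\chi}\lambda(x)\lambda(y)$. For a maximal torus of $G_\ell^\circ$, the span of the roots is the orthogonal complement of the characters trivial on $T_\ell^{\rm ss}$. So Theorem 1.2(i) provides a lattice $\Lambda$, an element $\chi\in\Z[\Lambda]$ and a subspace $\Lambda^{\rm ss}\subset\Lambda\otimes\Q$ with the following property. For every $\ell$ and every maximal $\Q_\ell$-torus $T\subset G_\ell^\circ$, some isomorphism $X^*(T)\to\Lambda$ takes the character of $V_\ell$ to $\chi$ and the span of the roots to $\Lambda^{\rm ss}$. We call such an isomorphism a \emph{marking}.

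Let $N$ be the stabilizer of $(\chi,\Lambda^{\rm ss})$ in $\GL(\Lambda)$. It is a finite group of isometries, and it permutes the markings of $T$ transitively. The Weyl group and $\Gal_{\Q_\ell}$ act on the characters of a marked torus through $N$. Let $\Psi\subset\Lambda^{\rm ss}$ be the union of the root systems of all the $G_\ell^\circ$ under all markings. A \emph{subsystem} of a root system is a subset stable under its own reflections.

\hd{Lemma 2.2.} \emph{The set $\Psi$ is an $N$-stable, possibly non-reduced root system, and $W(\Psi)$ is a normal subgroup of $N$. If $\Phi$ is a marked root system of $G_\ell^\circ$ and $C$ is an irreducible component of $\Psi$, then $\Phi\cap C$ is a subsystem of $C$ of full rank.}

\hd{Proof.} Roots are differences of weights, so $\Psi$ is finite. It is $N$-stable by definition, and the orthogonal reflection in any $\alpha\in\Psi$ lies in $N$. Also $\langle\beta,\alpha^\vee\rangle\in\Z$ for all $\beta\in\Lambda$. The last assertion holds because $\Phi$ spans $\Lambda^{\rm ss}$.\qed

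\hd{Lemma 2.3.} \emph{Let $\Phi$ be a reduced subsystem of full rank in an irreducible root system $C$. If $C$ is of type A, then $\Phi=C$. If $C$ is not of type A and $\Phi$ has a component $A_m$ with $m\ge4$, then $(C,\Phi)$ appears in Table 1. Each entry of the table is a single $W(C)$-orbit.}

\begin{center}
\smallskip
\textbf{Table 1}\\[3pt]
\begin{tabular}{|c|c|}\hline
$C$&$\Phi$\\\hline
$E_6$&$A_5+A_1$\\\hline
$E_7$&$A_7,\quad A_5+A_2$\\\hline
$E_8$&$A_8,\quad A_7+A_1,\quad A_5+A_2+A_1,\quad 2A_4$\\\hline
\end{tabular}
\end{center}

\hd{Proof.} If $C=A_r$, the graph with an edge for each root $e_i-e_j\in\Phi$ is connected. Hence $W(\Phi)=S_{r+1}$ and $\Phi=C$. For the other classical systems we have $C\subset BC_r$. Partition the coordinates into the blocks linked by roots $\pm e_i\pm e_j$ of $\Phi$. On a block of size $b$, the subsystem is $A_{b-1}$, $B_b$, $C_b$ or $D_b$, and full rank excludes $A_{b-1}$. The Weyl groups of $G_2$ and $F_4$ have order prime to $5$. For $E_6,E_7,E_8$ every subsystem is closed, and the assertion is part of Dynkin's classification \cite[Ch.~II]{Dy}.\qed

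\hd{(2.4)} Write $\Psi=\Psi_A\sqcup\Psi'$, where $\Psi_A$ is the union of the components of type A. Components $BC_1$ belong to $\Psi'$. By Lemma 2.3, $\Psi_A$ is a union of components of every marked root system. The \emph{rigid part} $R_\ell$ of $G_\ell^\circ$ is the subgroup generated by the connected center and the corresponding simple factors. Since $\Psi_A$ is $N$-stable, $R_\ell$ is independent of the marking and defined over $\Q_\ell$. By Lemma 2.3 it contains every factor $A_m$ with $m\in\{6,9,10,\dots\}$, and $R_\ell=G_\ell^\circ$ under Hypothesis A. We write
\[
\mf s_\ell=\mf r_\ell\oplus\mf b_\ell
\]
for the ideals corresponding to $\Psi_A$ and $\Psi'$.

A maximal torus of $R_\ell$ has character lattice $\Lambda_R=\Lambda/(\Lambda\cap\Q\Psi')$ and roots $\Psi_A$. The character of $V_\ell$ on it is the image $\chi_R$ of $\chi$. None of this depends on $\ell$. The group $W(\Psi')$ acts trivially on $\Lambda_R$, so
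\[
\Omega:=N/W(\Psi)
\]
acts on the based root datum of $R_\ell$ and fixes $\chi_R$. A marked torus gives a homomorphism $\omega_\ell:\Gal_{\Q_\ell}\to\Omega$, which induces the $*$-action of $R_\ell$. Changing the torus alters the Galois action by a cocycle in the Weyl group. Therefore $\omega_\ell$ is well defined up to conjugacy in $\Omega$, and every conjugate arises from some marking.

\hd{(2.5)} We use two facts about tori. Let $G^*$ be a quasi-split connected reductive group over a $p$-adic field $k$, with Weyl group $W$ and $*$-action $\gamma\mapsto\gamma^*$.
\begin{enumerate}
\item[(T1)] Every continuous action $\phi$ of $\Gal_k$ on the character lattice with $\phi(\gamma)\in W\gamma^*$ for all $\gamma$ is realized by a maximal $k$-torus of $G^*$ \cite{Gi,Ra}.
\item[(T2)] If this torus is anisotropic modulo the center, then $\phi$ is realized in every inner form of $G^*$ \cite[\S10]{Ko}.
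\end{enumerate}

Let $\Phi\subset\Psi$ be a marked root system. An element $w\in W(\Phi)$ is \emph{elliptic} if it fixes no nonzero vector of $\Lambda^{\rm ss}$. We call $w$ \emph{admissible} if it is elliptic and its $W(\Phi)$-conjugacy class is preserved by the stabilizer of $\Phi$ in $N$.

\hd{Lemma 2.6.} \emph{Suppose that $\ell\nmid|N|$ and that $G_\ell^\circ$ has an unramified maximal torus. Let $\Phi$ be a marked root system of $G_\ell^\circ$ and let $w\in W(\Phi)$ be admissible. Then $G_\ell^\circ$ has a marked maximal torus on whose characters some element of inertia acts as $w$.}

\hd{Proof.} The $*$-action is unramified, and Frobenius acts by an element $\sigma\in N$ stabilizing $\Phi$. By admissibility, $\sigma w\sigma^{-1}$ is conjugate to $w$ in $W(\Phi)$. So is $w^\ell$, because Weyl groups have rational characters. Hence $uwu^{-1}=w^\ell$ for some $u\in W(\Phi)\sigma$. Sending a generator of tame inertia to $w$ and a Frobenius element to $u$ defines an action of $\Gal_{\Q_\ell}$. Apply (T1) and (T2).\qed

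\hd{Lemma 2.7.} \emph{Let $\Phi$ be a marked root system and let $\Theta$ be a root system of type A. There is an admissible $w\in W(\Phi)$ such that, for every marked root system $\Phi'$ with $w\in W(\Phi')$ and every component $C$ of $\Psi$,}
\[
\Phi'\cap C\cong\Theta\quad\Longrightarrow\quad\Phi\cap C\cong\Theta .
\]
\emph{If $\Phi$ is of type A, then a Coxeter element of $\Phi$ serves for every $\Theta$.}

\hd{Proof.} If $\Theta=\sum A_{m_i}$, every elliptic element of $W(\Theta)$ is a Coxeter element. Its characteristic polynomial is
\[
f_\Theta=\prod_i\frac{x^{m_i+1}-1}{x-1}.
\]
This polynomial determines $\Theta$ by induction, since the largest order of a root is $\max(m_i+1)$. It suffices to construct an admissible $w=(w_C)$ such that $w_C$ has characteristic polynomial $f_\Theta$ only when $\Phi\cap C\cong\Theta$.

Begin with a Coxeter element $w_C$ of each $\Phi\cap C$. Suppose it has polynomial $f_\Theta$ although $\Phi\cap C\not\cong\Theta$. Then $\Phi\cap C$ has components not of type A. On each such component, of rank $r$ say, replace the Coxeter element by
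\begin{itemize}
\item $-1$, if this lies in the Weyl group;
\item a product of negative cycles of lengths $2,1,\dots,1$, in type $D_r$ with $r\ge5$ odd;
\item a Coxeter element of $3A_2$, in type $E_6$.
\end{itemize}
The values of $\det(1-w)$ for these elements are $2^r$, $2^{r-1}$ and $27$. Each exceeds the value for a Coxeter element, which is the index of the root lattice in the weight lattice. So the new $w_C$ is elliptic and its polynomial is not $f_\Theta$.

The rule depends only on the isomorphism type of $\Phi\cap C$. All the classes used are stable under automorphisms of the root system; in the last two cases the automorphism group is $W\times\{\pm1\}$. Hence $w$ is admissible.\qed

\hd{Definition 2.8.} For a field $k$ of characteristic zero, let $\mf F_k$ be the free abelian group on the isomorphism classes of simple $k$-Lie algebras. Its elements are \emph{virtual} semisimple Lie algebras. Let $\mf D_k$ be generated by the differences $\mf g-\mf h$, where $\mf h\subset\mf g$ are semisimple $k$-Lie algebras of equal rank. We write $\approx_k$ for congruence modulo $\mf D_k$. This relation is preserved by extension and by restriction of scalars. For $k=\C$ it is that of \cite[Def.~2.18]{Hu13}.

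\hd{Proposition 2.9.} \emph{Let $\mf h$ be a quasi-split semisimple Lie algebra of rank $r$ over a $p$-adic field $k$, with root system $\Phi$ relative to some Cartan $k$-subalgebra. Suppose that $\Phi$ lies in a $\Gal_k$-stable root system $\Psi'\subset\Q\Phi$ with no component of type A. Then $\mf h\approx_k\mf{sl}_2^{\,r}$.}

\hd{Proof.} Call an algebra \emph{standard} if it is equivalent to a sum of copies of $\mf{sl}_2$. If $[L:k]=d$, then $\mf{sp}_{2d}$ contains both $\Res_{L/k}\mf{sl}_2$ and $\mf{sl}_2^{\,d}$. So restriction of scalars preserves standardness. We first show that, over every $p$-adic field, a quasi-split absolutely simple algebra is standard unless it has type $A_m$ with $m\in\{4,6,9,10,\dots\}$.

\emph{Orthogonal and symplectic algebras.} We have just treated $\mf{sp}_{2d}$. For $m\ge2$, the split $\mf{so}_{2m+1}$ contains the split $\mf{so}_4\oplus\mf{so}_{2m-3}$, so it is standard by induction. It also contains every quasi-split $\mf{so}_{2m}$. This settles the types $A_1,A_3,B_m,C_m,D_m$, apart from trialitarian $D_4$.

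We also need $\mf{so}(q)$ for an arbitrary ternary form $q$. Let $a\ne0$ be a value of $q$. Then $q'=(-q)\perp\langle a\rangle$ is isotropic, so $\mf{so}(q')$ is quasi-split, and $\mf{so}(q\perp q')$ is split. Hence $\mf{so}(q)$ is standard.

\emph{Extended diagrams.} Deleting a Galois-fixed vertex from the extended Dynkin diagram of a quasi-split algebra gives a quasi-split subalgebra of equal rank. The inclusions
\[
4A_1\subset D_4,\quad 2A_1\subset G_2,\quad B_4\subset F_4,\quad D_6+A_1\subset E_7,\quad D_8\subset E_8
\]
show that the larger algebras are standard. In the same way we have inclusions of split algebras
\[
A_2\subset G_2,\qquad A_8\subset E_8,\qquad A_7+A_1\subset E_8,\qquad 2A_4\subset E_8 .
\]
So the split forms of $A_2,A_7,A_8$ and $2A_4$ are standard.

\emph{Unitary algebras.} Twist the first three of these inclusions by the Chevalley involution along a quadratic extension of $k$. The algebras $G_2$ and $E_8$ have only one form over $k$. Each $\mf{sl}_{m+1}$ becomes the special unitary algebra of the hermitian form $\langle1,\dots,1\rangle$. This algebra is quasi-split in the odd dimensions $3$ and $9$. It is quasi-split in dimension $8$, where the form has the determinant of the hyperbolic form. In dimension $2$ it is some $\mf{so}(q)$ with $q$ ternary. Hence the quasi-split outer forms of $A_2,A_7,A_8$ are standard.

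A quasi-split $E_6$ contains a quasi-split $3A_2$, so it is standard. It also contains the quasi-split $A_5+A_1$ with the same splitting field. This settles $A_5$ and proves the claim.

We return to $\mf h$. By restriction of scalars we may assume that $\Psi'$ is irreducible. By the claim and Lemma 2.3, the only case left is $\Phi=2A_4\subset\Psi'=E_8$ with $\mf h$ not split. The $*$-action preserves the image of the $E_8$ lattice in $(\Z/5)^2$, the weight lattice of $\Phi$ modulo its root lattice. For suitable signs this image is generated by $(1,2)$. Its stabilizer in the group $\{\pm1\}\wr S_2$ of diagram automorphisms is cyclic of order $4$, with involution $-1$. The image of the $*$-action is nontrivial, so it contains $-1$.

Thus each simple ideal of $\mf h$ is a restriction of scalars of a special unitary algebra in five variables. Over a $p$-adic field, such an algebra is isomorphic to all of its inner forms. By (T1), the split $E_8$ has a Cartan subalgebra with the given Galois action on $\Psi'$. Together with the root spaces of $\Phi$, it spans an inner form of $\mf h$. So $\mf h$ embeds in $E_8$ and is standard.\qed

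\hd{Lemma 2.10.} \emph{Let $H$ be a quasi-split adjoint group over $\Q$. Suppose that complex conjugation acts on its Dynkin diagram by the opposition involution. Then}
\[
H^1(\Q,H)\longrightarrow\bigoplus_{\ell<\infty}H^1(\Q_\ell,H)
\]
\emph{is surjective.}

\hd{Proof.} By \cite[Thm.~1.2, Prop.~2.6]{Ko}, a family of classes at all places, almost all trivial, is global if and only if its invariants sum to zero in the finite group $\pi_1(H)_{\Gal_\Q}$. So it suffices to show that real classes realize every invariant. The group $H_\R$ is inner to its compact form, so it has a compact maximal torus $S$. Then
\[
H^1(\R,S)=X_*(S)/2X_*(S)=X_*(S)_{\Gal_\R}.
\]
The invariant of the induced class in $H^1(\R,H)$ is given by the natural map from this group to $\pi_1(H)_{\Gal_\Q}$, which is surjective.\qed

\sect{\S3. Frobenius tori, $\ell$-independence and rational forms}

\hd{(3.1)} We may replace $K$ by a finite extension, and so assume that all monodromy groups under consideration are connected \cite{Se81}. Fix embeddings of $\overline\Q$ in $\C$ and in each $\overline\Q_\ell$.

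We recall what is shown in the proof of \cite[Thm.~3.19]{Hu13}. Let $\{\epsilon_\ell\}$ be the abelian system, of dimension $n'$ say, attached to a faithful representation of a Serre group of $K$. Let $\widetilde G_\ell\subset\GL_n\times\GL_{n'}$ be the connected monodromy group of $\beta_\ell=\rho_\ell\oplus\epsilon_\ell$. Its derived group is $(G_\ell^\circ)^{\rm der}\times1$, and this is the identity component of the kernel of the second projection. Moreover, there is a subtorus $\widetilde T\subset\Gm^{n+n'}$ which, for every $\ell$, is conjugate under $(\GL_n\times\GL_{n'})(\overline\Q_\ell)$ to a maximal torus of $\widetilde G_\ell$.

Take $\Lambda$ to be the character lattice of the first projection of $\widetilde T$. Let $\widetilde N$ be the stabilizer of $\widetilde T$ in $S_n\times S_{n'}$. It preserves the kernel of the second projection, so it acts on $\Lambda$ through $N$.

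Part (a) of the next proposition is Serre's method of Frobenius tori, in the form used in \cite{Hu18}. For (b), compare \cite{LP92}.

\hd{Proposition 3.2.} \emph{There are an infinite set $\mathscr V$ of places of $K$ and continuous homomorphisms $\phi_v:\Gal_\Q\to N$, for $v\in\mathscr V$, with the following properties.}
\begin{enumerate}
\item[(a)] \emph{For $\ell\ne p_v$, the restriction of $\phi_v$ to $\Gal_{\Q_\ell}$ is the Galois action on the characters of a marked maximal torus of $G_\ell^\circ$.}
\item[(b)] \emph{Let $\ell_1,\dots,\ell_k$ be distinct primes and let $T_j\subset G_{\ell_j}^\circ$ be maximal tori. For infinitely many $v\in\mathscr V$, the torus in} (a) \emph{can be taken to be $T_j$ at each $\ell_j$.}
\item[(c)] \emph{If the system is geometric, $\phi_v$ sends complex conjugation to an element acting as $-1$ on $\Lambda^{\rm ss}$.}
\end{enumerate}

\hd{Proof.} Call $t\in\widetilde T$ \emph{generic} if the following conditions hold:
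\begin{itemize}
\item every $\sigma\in S_n\times S_{n'}$ with $\sigma t\in\widetilde T$ lies in $\widetilde N$;
\item every $\sigma\in\widetilde N$ fixing $t$ acts trivially on $\widetilde T$;
\item the map $\alpha\mapsto\alpha(t)$ is injective on $\Psi$.
\end{itemize}
These conditions define a dense open $\widetilde N$-stable subset. Call an element of $\widetilde G_\ell$ generic if it has the same pair of characteristic polynomials as a generic $t$. Such elements form a dense Zariski open set and are regular semisimple. Let $\mathscr V$ be the set of places with generic Frobenius element, excluding the exceptional places of the two systems and, in the geometric case, the places of bad reduction of $Y$.

For $v\in\mathscr V$, choose a generic $t_v\in\widetilde T(\overline\Q)$ whose characteristic polynomials are those of Frobenius. These are rational. So for $\gamma\in\Gal_\Q$ we have $\gamma(t_v)=\sigma_\gamma t_v$ with $\sigma_\gamma\in\widetilde N$, and $\sigma_\gamma$ is unique as an automorphism of $\widetilde T$. The formula $\phi_v(\gamma)\lambda=\lambda\circ\sigma_\gamma$ defines a homomorphism to $N$.

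Let $\ell\ne p_v$. Some $g\in(\GL_n\times\GL_{n'})(\overline\Q_\ell)$ conjugates the maximal torus containing $\beta_\ell(\mathrm{Frob}_v)$ to $\widetilde T$, and $\beta_\ell(\mathrm{Frob}_v)$ to $t_v$. For $\gamma\in\Gal_{\Q_\ell}$, the element $\gamma(g)g^{-1}$ normalizes $\widetilde T$, so it acts on $\widetilde T$ as an element of $\widetilde N$. It takes $t_v$ to $\gamma(t_v)$, so it acts as $\sigma_\gamma$. This proves (a).

For (b), choose an open subgroup $U\subset\Gal_K$ such that each $\beta_{\ell_j}(U)$ is pro-$\ell_j$. Then $U$ surjects onto $\prod_j\beta_{\ell_j}(U)$. Each factor is Zariski dense in $\widetilde G_{\ell_j}$, so it contains an open subgroup of the $\Q_{\ell_j}$-points of the derived group. Consider the regular semisimple elements of $\beta_{\ell_j}(U)$ whose maximal torus projects to a $G_{\ell_j}^\circ(\Q_{\ell_j})$-conjugate of $T_j$. They form an open set, which is nonempty because $T_j^{\rm ss}$ has regular elements arbitrarily close to $1$. This set is Zariski dense, so its generic elements form a nonempty open subset. Chebotarev's theorem gives (b), and shows that $\mathscr V$ is infinite.

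In the geometric case, the Frobenius eigenvalues on $V_\ell$ all have the same complex absolute value \cite{De74}. Each $\alpha\in\Psi$ is a difference of weights, so $\overline{\alpha(t_v)}=\alpha(t_v)^{-1}$. The third genericity condition gives (c).\qed

\hd{Theorem 3.3.} \emph{For every system there are a constant $\ell_0$ and a set $\mathscr L$ of primes of positive density such that the following hold.}
\begin{enumerate}
\item[(i)] \emph{$a_m(\ell)\le a_m(\ell')$ for all $m\ge4$, all $\ell\in\mathscr L$ and all $\ell'>\ell_0$.}
\item[(ii)] \emph{Suppose that $\mf s_\ell$ is of type A for one $\ell\in\mathscr L$, as happens if it is of type A on a set of density one. Then $\mf s_{\ell'}\otimes\C\cong\mf s_\ell\otimes\C$ for all $\ell'>\ell_0$. If the simple factors of $\mf s_\ell\otimes\C$ all have rank at least $4$, then the groups $G_{\ell'}^\circ$ with $\ell'>\ell_0$ are conjugate in $\GL_{n,\C}$.}
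\end{enumerate}

\hd{Proof.} Let $\mathscr T$ be the finite set of subsystems of $\Psi$ that occur as marked root systems for infinitely many primes. Choose $\ell_0$ so that only members of $\mathscr T$ occur beyond $\ell_0$. List all pairs $(\Phi_j,w_j)$, $1\le j\le k$, with $\Phi_j\in\mathscr T$ and $w_j\in W(\Phi_j)$ admissible.

Fix $v_0\in\mathscr V$. Choose distinct primes $\ell_j\nmid p_{v_0}|N|$, unramified for $\phi_{v_0}$, such that $\Phi_j$ occurs at $\ell_j$. By Proposition 3.2(a), each $G_{\ell_j}^\circ$ has an unramified maximal torus. By Lemma 2.6 and Proposition 3.2(b), for each $j$ there is a place $v_j\in\mathscr V$ such that
\begin{itemize}
\item $\phi_{v_j}$ is unramified at $\ell_i$ for all $i\ne j$;
\item $\phi_{v_j}(\gamma_j)$ is $N$-conjugate to $w_j$ for some $\gamma_j$ in the inertia group at $\ell_j$.
\end{itemize}
Put $\gamma=\gamma_1\cdots\gamma_k\in\Gal_\Q$. Then $\phi_{v_0}(\gamma)=1$, and $\phi_{v_j}(\gamma)$ is conjugate to $w_j$ for every $j\geq1$.

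Let $\mathscr L$ consist of the primes $\ell>\ell_0$, different from $p_{v_0},\dots,p_{v_k}$, that are unramified with Frobenius class $\gamma$ in the field cut out by $\phi_{v_0},\dots,\phi_{v_k}$. This set has positive density. For $\ell\in\mathscr L$, the torus provided by $v_0$ is split, so $G_\ell^\circ$ is split. Therefore $\Gal_{\Q_\ell}$ acts on the characters of every maximal torus through the Weyl group. Applying this to the torus provided by $v_j$, we obtain:
\begin{quote}
$(*)$ For each $\ell\in\mathscr L$ and each $j$, some marked root system $\Phi'$ of $G_\ell^\circ$ satisfies $w_j\in W(\Phi')$.
\end{quote}

For a root system $\Theta$ of type A, let $\nu_\Theta(\ell)$ be the number of components $C$ of $\Psi$ that meet a marked root system of $G_\ell^\circ$ in a copy of $\Theta$. This number does not depend on the marking. By $(*)$ and Lemma 2.7,
\[
\nu_\Theta(\ell)\le\nu_\Theta(\ell')\qquad(\ell\in\mathscr L,\ \ell'>\ell_0).
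\]
By Lemma 2.3, a full-rank subsystem of $C$ with a component $A_m$, $m\ge4$, is entirely of type A. So $a_m$ is a fixed nonnegative linear combination of the $\nu_\Theta$, and (i) follows.

In case (ii), $\sum_\Theta\nu_\Theta(\ell)$ is the total number of components of $\Psi$. All the inequalities are therefore equalities, and $\mf s_{\ell'}\otimes\C\cong\mf s_\ell\otimes\C$. Now let $\Phi$ be a marked root system at $\ell'$, and apply $(*)$ to a Coxeter element of $\Phi$. Lemma 2.7 gives $\Phi\cap C\cong\Phi'\cap C$ for every $C$. If all ranks are at least $4$, then $\Phi$ and $\Phi'$ are $W(\Psi)$-conjugate by Lemma 2.3. The two groups then have the same root datum and the same character, so they are conjugate over $\C$.\qed

\hd{Proposition 3.4.} \emph{There is a continuous homomorphism $\omega:\Gal_\Q\to\Omega$ whose restriction to $\Gal_{\Q_\ell}$ is conjugate to $\omega_\ell$ for every $\ell$. If the system is geometric, complex conjugation acts on the Dynkin diagram of $\Psi_A$ by the opposition involution.}

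\hd{Proof.} Let $\bar\phi_v$ be the reduction of $\phi_v$ modulo $W(\Psi)$. By Proposition 3.2(a), it has the required restriction at every $\ell\ne p_v$. By Chebotarev's theorem, $\bar\phi_v(\gamma)$ and $\bar\phi_{v'}(\gamma)$ are therefore conjugate for all $v,v'\in\mathscr V$ and all $\gamma\in\Gal_\Q$. In particular, all the $\bar\phi_v$ cut out the same number field.

Choose $v$ with $p_v$ unramified in this field, and $v'$ with $p_{v'}\ne p_v$. At $p_v$, the homomorphisms $\bar\phi_v$ and $\bar\phi_{v'}$ are unramified with conjugate Frobenius images, so their restrictions are conjugate. Thus $\omega=\bar\phi_v$ works at $p_v$ too. The last assertion follows from Proposition 3.2(c).\qed
\medskip

Let $R^*$ be the quasi-split $\Q$-group with the based root datum of (2.4) and $*$-action $\omega$. Let $\mf r^*$ be the Lie algebra of its derived group. For every $\ell$, the group $R_\ell$ is an inner twist of $R^*_{\Q_\ell}$, by a twisting under which $V_\ell$ has character $\chi_R$. To control these twists we adapt the argument of \cite{HL}.

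\hd{Proposition 3.5.} \emph{For a geometric system and all large $\ell$, the algebra $\mf s_\ell$ contains a quasi-split semisimple $\Q_\ell$-subalgebra of the same rank. In particular, $R_\ell$ is quasi-split for large $\ell$.}

\hd{Proof.} A semisimple subalgebra of full rank is the sum of its intersections with the simple ideals. So the first assertion passes to quotients of $\mf s_\ell$, and it implies the second by Lemma 2.3. We may therefore assume that $V_\ell=H^i(Y_{\overline K},\Q_\ell)^{\rm ss}$. Let $H$ be the adjoint group of $G_\ell^\circ$, let $r$ be its rank, and let $\Gamma\subset H(\Q_\ell)$ be the image of $\Gal_K$.

We use the total $\ell$-rank $\mathrm{rk}_\ell$ of \cite[\S2]{HL}. It is defined for finite groups and compact $\ell$-adic linear groups, is additive in exact sequences, and vanishes on prosolvable groups. For large $\ell$ the following hold.
\begin{itemize}
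\item $\mathrm{rk}_\ell\,\Gamma=r$. This is \cite[Thm.~A]{Hu15}; see \cite[proof of Thm.~1]{HL}.
\item If $\overline H$ is a connected $\mathbb F_\ell$-group of bounded dimension, the total $\ell$-rank of any subgroup of $\overline H(\mathbb F_\ell)$ is at most the semisimple rank of $\overline H$ \cite[Thm.~4(i)]{HL}.
\item $H$ splits over an unramified extension, by Proposition 3.2(a).
\end{itemize}
The compact group $\Gamma$ fixes a point $x$ of the building of $H$. The parahoric subgroup $P_x$ is normal in the stabilizer of $x$, with abelian quotient. If $\overline H_x$ is the reductive quotient of its special fiber, the kernel of $P_x\to\overline H_x(\mathbb F_\ell)$ is pro-$\ell$. So the image of $\Gamma\cap P_x$ has total $\ell$-rank $r$. It follows that $\overline H_x$ is semisimple of rank $r$.

Choose a maximal split torus whose apartment contains $x$, and an unramified maximal torus $T$ containing it. The roots of $\overline H_x$ are the gradients of the affine roots of $T$, over $\Q_\ell^{\rm nr}$, that vanish at $x$ \cite[1.10, 3.5]{Ti79}. They form a closed Galois-stable subsystem $\Phi_x$ of rank $r$. The group $\overline H_x$ is quasi-split, and the reduction of $T$ contains a maximal split torus of it. Hence $\Phi_x$ has a Galois-stable base. The Lie algebra of $T$ and the root spaces of $\Phi_x$ span the required subalgebra.\qed

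\hd{Theorem 3.6.} \emph{For a geometric system there are a connected reductive $\Q$-group $R$ and a representation $V^{(2)}$ of $R$ over $\Q$ such that, for every prime $\ell$,}
\[
(R,V^{(2)})\otimes\Q_\ell\cong(R_\ell,\,V_\ell\oplus V_\ell).
\]
\emph{The pairs $(R_\ell,V_\ell)$ themselves have a common $\Q$-form if $V_\ell$ is absolutely irreducible under $R_\ell$, or if every component of $\Psi_A$ has even rank.}

\hd{Proof.} The inner twists $R_\ell$ define classes in $H^1(\Q_\ell,R^{*,\rm ad})$. Such a class is trivial when the twist is quasi-split, so almost all of them are trivial by Proposition 3.5. By Proposition 3.4 and Lemma 2.10 they come from a global class. Let $R$ be the corresponding twist of $R^*$. We obtain isomorphisms $R_{\Q_\ell}\cong R_\ell$ under which $V_\ell$ has the $\Gal_\Q$-invariant character $\chi_R$.

Let $e_\lambda$ be the multiplicity in $\chi_R$ of the irreducible character with highest weight $\lambda$. Let $F_\lambda$ be the field of definition of $\lambda$ for the $*$-action, and let $\delta_\lambda\in\mathrm{Br}(F_\lambda)$ be its Tits class. By \cite[Thm.~7.2]{Ti71}, a Galois-invariant character is realized over the ground field if and only if each multiplicity is divisible by the index of the corresponding Tits class.

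Since $V_\ell$ is defined over $\Q_\ell$ for every $\ell$, the local index of $\delta_\lambda$ divides $e_\lambda$ at every finite place of $F_\lambda$. At an infinite place the local index divides $2$. The global index is the least common multiple of the local indices, so it divides $2e_\lambda$. Thus $2\chi_R$ is realized over $\Q$, which gives $V^{(2)}$.

In the irreducible case $F_\lambda=\Q$, and $\delta_\lambda$ is trivial at every finite place, hence trivial. In the case of even ranks, the center of the simply connected cover of $R^{\rm der}$ has odd order. Then $\delta_\lambda$ has odd order and is trivial at the real places. In both cases $\chi_R$ itself is realized over $\Q$.\qed

\hd{Corollary 3.7.} \emph{Let $\{\rho_\ell\}$ be a geometric system.}
\begin{enumerate}
\item[(i)] \emph{If every $G_\ell^\circ$ is of type A and absolutely irreducible on $V_\ell$, then Conjecture 1.1 holds.}
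\item[(ii)] \emph{Under Hypothesis A, Conjecture 1.1 holds for $\{\rho_\ell\oplus\rho_\ell\}$. It holds for $\{\rho_\ell\}$ if moreover every factor $A_m$ has $m$ even.}
\end{enumerate}

\hd{Proof.} By Theorem 3.6 it suffices to see that $R_\ell=G_\ell^\circ$. For (ii) this was noted in (2.4). In (i), the root lattice is generated by the differences of the weights in $\chi$, so it is the same for all $\ell$ and all markings. Its indecomposable orthogonal summands are the root lattices of the simple factors, and the roots are the shortest nonzero vectors of these summands. So all marked root systems coincide, and $\Psi=\Psi_A$.\qed
\medskip

By \cite[Thm.~1.8]{HY}, the hypothesis of (i) need only be checked at one prime if, for example, all the factors $A_m$ at that prime have $m\ge4$.

\hd{Theorem 3.8.} \emph{Let $s$ be the rank of $\Psi'$, and put $\mf s^*=\mf r^*\oplus\mf{sl}_2^{\,s}$, a quasi-split semisimple Lie algebra over $\Q$.}
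\begin{enumerate}
\item[(i)] \emph{For every system and every $\ell$, the quasi-split inner form of $\mf s_\ell$ is equivalent over $\Q_\ell$ to $\mf s^*\otimes\Q_\ell$.}
\item[(ii)] \emph{For a geometric system, $\mf s_\ell\approx_{\Q_\ell}\mf s^*\otimes\Q_\ell$ for all large $\ell$. Moreover there is $\xi\in\mf F_\Q$ such that}
\[
\mf s_\ell\approx_{\Q_\ell}\xi\otimes\Q_\ell\qquad\text{\emph{for every prime }}\ell .
\]
\end{enumerate}

\hd{Proof.} The quasi-split inner form of $\mf r_\ell$ is $\mf r^*\otimes\Q_\ell$. The $*$-action of $\mf b_\ell$ is through $N$, so it preserves $\Psi'$. By Proposition 2.9, the quasi-split inner form $\mf b_\ell^*$ is equivalent to $\mf{sl}_2^{\,s}$. This proves (i).

Suppose the system is geometric. For large $\ell$, Proposition 3.5 shows that $\mf r_\ell$ is quasi-split and that $\mf b_\ell$ has a quasi-split semisimple subalgebra of rank $s$. A Cartan subalgebra of the latter is one of $\mf b_\ell$, so Proposition 2.9 applies to it. Hence $\mf b_\ell\approx_{\Q_\ell}\mf{sl}_2^{\,s}$ for $\ell$ outside a finite set $\Sigma$. This gives the first assertion of (ii).

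Let $p\in\Sigma$ and let $\mf q=\Res_{L/\Q_p}\mf q_0$ be a simple ideal of $\mf b_p$, with $\mf q_0$ absolutely simple. The automorphism group of the Dynkin diagram of $\mf q_0$ is $S_d$ for some $d\le3$. So its $*$-action corresponds to an \'etale $L$-algebra $L'$ of degree $d$. By weak approximation and Krasner's lemma, there is a totally real field $F$ with $F\otimes\Q_p\cong L$. In the same way there is an \'etale $F$-algebra of degree $d$, with completion $L'$, on which every complex conjugation acts as the opposition involution.

These data define a quasi-split Lie algebra over $F$. Let $\mf k_{\mf q}^*$ be its restriction of scalars to $\Q$; then $\mf k_{\mf q}^*\otimes\Q_p$ is the quasi-split inner form of $\mf q$. By Lemma 2.10, $\mf k_{\mf q}^*$ has an inner form $\mf k_{\mf q}$ that is isomorphic to $\mf q$ at $p$ and to $\mf k_{\mf q}^*$ at every other prime. With $R$ as in Theorem 3.6, put
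\[
\xi=\mathrm{Lie}(R^{\rm der})+s\cdot\mf{sl}_2+\sum_{p\in\Sigma}\ \sum_{\mf q\subset\mf b_p}(\mf k_{\mf q}-\mf k_{\mf q}^*).
\]
After extension of scalars to $\Q_\ell$, the first term is $\mf r_\ell$. The double sum becomes $0$ if $\ell\notin\Sigma$, and $\mf b_\ell-\mf b_\ell^*$ if $\ell\in\Sigma$. In both cases $\xi\otimes\Q_\ell\approx_{\Q_\ell}\mf r_\ell+\mf b_\ell=\mf s_\ell$.\qed

\sect{\S4. Abelian varieties and a counterexample to the conjecture}

\noindent\textbf{Theorem 4.1.}
\begin{enumerate}
\item[(i)] \emph{Over some number field there is a geometric system of dimension $16$, with $R_\ell=G_\ell^\circ$ for all $\ell$, for which Conjecture 1.1 fails.}
\item[(ii)] \emph{Over $\Q$, and hence over every number field, there is a geometric system for which Conjecture 1.1 fails.}
\end{enumerate}

\hd{Proof.} \emph{An abelian fourfold.} We use Mumford's construction \cite{Mu} with a quadratic field in place of a cubic one. The prime $2$ is inert in $F=\Q(\sqrt5)$. Let $D$ be the quaternion algebra over $F$ ramified exactly at $2$ and at one real place. Put $S=\Res_{F/\Q}\SL_1(D)$ and $\mf d=\mathrm{Lie}(S)$. Over $\overline\Q$ we have $S=\SL_2\times\SL_2$, and we write $[a,b]=\mathrm{Sym}^a\boxtimes\mathrm{Sym}^b$.

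The representation $U=[1,1]$ is Galois-invariant and self-dual, so $U\oplus U$ has a $\Q$-form $H$. Let $M\subset\GL(H)$ be generated by the scalars and the image of $S$. Since $S(\R)=\SL_2(\R)\times\mathrm{SU}(2)$, the usual map $\C^\times\to\GL_2(\R)$ gives a homomorphism $h:\C^\times\to M(\R)$. It defines a Hodge structure of type $\{(-1,0),(0,-1)\}$ on $H$, and $h(i)$ induces a Cartan involution of $M/\Gm$. So $(M,h)$ defines a Shimura curve of Hodge type \cite[2.3.2]{De79}.

Consider the generic fiber of the universal abelian scheme over a component of this curve, at neat level. Its connected $\ell$-adic monodromy group lies in $M_{\Q_\ell}$ \cite{De82}. It contains the derived group by the Borel density theorem, and it has nontrivial determinant. So it equals $M_{\Q_\ell}$. Some closed fiber has the same connected monodromy group for one $\ell$ \cite{Se81}, and then for all $\ell$ \cite{Hu12}. We obtain an abelian fourfold $\mathcal A$ over a number field $K_0$ whose monodromy group is $M_{\Q_\ell}$ for every $\ell$. We may take $K_0$ to be Galois over $\Q$.

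\emph{The system.} The Tits class of $[3,1]$ in $\mathrm{Br}(F)$ is the sum of the classes of $D$ and its Galois conjugate. It is trivial at every finite place. Hence, for every $\ell$, the representation $[3,1]\oplus[1,3]$ has a $\Q_\ell$-form $V_\ell$. It extends to $M_{\Q_\ell}$, with scalars acting by their cubes, and so becomes a representation of $\Gal_{K_0}$. The Clebsch--Gordan formula gives, over $\overline\Q_\ell$,
\[
V_\ell\oplus(\wedge^3U)^{\oplus2}\cong U\otimes\wedge^2U .
\]
Every element of $M$ has half the trace on $U$ that it has on $V_\ell(\mathcal A)$. So $\{V_\ell\}$ is strictly compatible. It is geometric because $V_\ell$ embeds in $V_\ell(\mathcal A)^{\otimes3}$.

The weights of multiplicity two in $V_\ell$ are the vertices of a square, and the roots are its edge vectors. So the roots are $N$-stable, $\Psi=2A_1$, and $R_\ell=G_\ell^\circ$.

\emph{Proof of} (i). Suppose that $G\subset\GL_{16,\Q}$ is a common $\Q$-form. The Lie algebra of $G^{\rm der}$ is isomorphic to $\mf d$ over every $\Q_\ell$. So it is $\Res_{F/\Q}\mf{sl}_1(D')$, where the quaternion algebra $D'$ is ramified at $2$ and at no other finite place. By the reciprocity law, $D'$ is ramified at exactly one real place. Over $\R$ the Lie algebra is therefore $\mf{sl}_2(\R)\oplus\mf{su}(2)$. Its representation $[3,1]$ is quaternionic, so it has even multiplicity in the complexification of any real representation. But it occurs exactly once in $\C^{16}$, a contradiction.

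\emph{Proof of} (ii). Let $d=[K_0:\Q]$. Choose an odd prime $q$ that splits completely in $K_0$ and above which $\mathcal A$ has good reduction. Choose an elliptic curve $\mathcal E/K_0$ whose $j$-invariant is non-integral at exactly one place above $q$. It has no complex multiplication, so its semisimple monodromy algebra is $\mf{sl}_2$ for every $\ell$ \cite{Se68}. Consider the geometric system
\[
V_\ell'=\mathrm{Ind}_{K_0}^{\Q}\bigl(V_\ell\otimes V_\ell(\mathcal E)\bigr).
\]
Over $K_0$ it is the sum of the $d$ conjugates of $V_\ell\otimes V_\ell(\mathcal E)$. Every simple ideal of its semisimple monodromy algebra $\mf s_\ell$ is isomorphic to $\mf{sl}_2$ or to an ideal of $\mf d\otimes\Q_\ell$. So $\mf s_\ell$ is quasi-split for odd $\ell$.

The algebra $\mf d\otimes\Q_2$ is simple of dimension $6$. By Goursat's lemma, $\mf s_2$ acts on each of the $d$ summands through $(\mf d\otimes\Q_2)\oplus\mf{sl}_2$. Each summand is therefore irreducible, with commutant $F\otimes\Q_2$. The summands are pairwise non-isomorphic under $G_2^\circ$, because for each one there is an inertia group above $q$ with infinite image on that summand alone. So the commutant of $G_2^\circ$ is $(F\otimes\Q_2)^d$.

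Suppose that $(G,V')$ is a common $\Q$-form. The commutant of $G$ is then an \'etale $\Q$-algebra of degree $2d$. If $\ell$ splits in $F$, then $V'_\ell$ is a sum of $2d$ nonzero $G_\ell^\circ$-submodules, so $\ell$ splits completely in this algebra. Hence the algebra is a product of subfields of $F$, and its completion at $2$ shows that it is $F^d$.

Let $V''$ be an irreducible summand of $V'$. Its commutant is $F$. The image of $\mathrm{Lie}(G^{\rm der})$ in $\mathrm{End}(V'')$ is a form of $3A_1$, acting over $\overline\Q$ as $[3,1,1]\oplus[1,3,1]$. So $\Gal_\Q$ fixes the third factor and permutes the first two through $\Gal(F/\Q)$. The image is thus $\Res_{F/\Q}\mf{sl}_1(D')\oplus\mf{sl}_1(D'')$, for quaternion algebras $D'$ over $F$ and $D''$ over $\Q$.

By the local descriptions above, $D''$ is split at every prime, hence split. Likewise $D'$ is ramified at $2$ and at no other finite place, hence at exactly one real place. Over $\R$ the constituent $[3,1,1]$ is then quaternionic and has multiplicity one, which is impossible. Finally, restricting the system to a number field does not change the groups $G_\ell^\circ$.\qed

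\begin{thebibliography}{Hu24}

\bibitem[De74]{De74} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974).

\bibitem[De79]{De79} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2 (1979).

\bibitem[De82]{De82} P. Deligne, \emph{Hodge cycles on abelian varieties}, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952).

\bibitem[Gi]{Gi} P. Gille, \emph{Type des tores maximaux des groupes semi-simples}, J. Ramanujan Math. Soc. 19 (2004).

\bibitem[Hu12]{Hu12} C. Y. Hui, \emph{Specialization of monodromy group and $\ell$-independence}, C. R. Math. Acad. Sci. Paris 350 (2012); arXiv:1110.4836.

\bibitem[Hu13]{Hu13} C. Y. Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. 20 (2013); arXiv:1204.5271.

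\bibitem[Hu15]{Hu15} C. Y. Hui, \emph{$\ell$-independence for compatible systems of (mod $\ell$) representations}, Compos. Math. 151 (2015); arXiv:1305.2001.

\bibitem[Hu18]{Hu18} C. Y. Hui, \emph{On the rationality of certain type A Galois representations}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1411.6280.

\bibitem[Hu24]{Hu24} C. Y. Hui, \emph{On the rationality of algebraic monodromy groups of compatible systems}, J. Eur. Math. Soc., doi:10.4171/JEMS/1438; arXiv:1805.08383.

\bibitem[HL]{HL} C. Y. Hui and M. Larsen, \emph{Type A images of Galois representations and maximality}, Math. Z. 284 (2016); numbering as in arXiv:1305.1989.

\bibitem[HY]{HY} C. Y. Hui and J. Yu, \emph{Determining representations from type A irreducible formal characters}, arXiv:2612.07125.

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).

\bibitem[LP90]{LP90} M. Larsen and R. Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. 102 (1990).

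\bibitem[LP92]{LP92} M. Larsen and R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992).

\bibitem[Mu]{Mu} D. Mumford, \emph{A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. 181 (1969).

\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Tori in quasi-split groups}, J. Ramanujan Math. Soc. 19 (2004).

\bibitem[Se68]{Se68} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Se81]{Se81} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no.~133, Springer, 2000.

\bibitem[Ti71]{Ti71} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971).

\bibitem[Ti79]{Ti79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979).

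\bibitem[Yu]{Yu} J. Yu, \emph{On the dimension datum of a subgroup}, Duke Math. J. 165 (2016).

\end{thebibliography}

\end{document}
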